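# The exact range of the partial swap, Ozols' three-state conjecture, and quantum side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audenaert, Datta and Ozols, and then Carlen, Lieb and Loss, proved a majorization inequality for the partial swap of two quantum states. We replace this inequality by an identity: as the inputs run over two unitary orbits, the partial swap and the ordinary convex combination have exactly the same range. We then prove Ozols' conjectured entropy power inequality for three states, again in this exact form, and show that its analogue for partial-swap circuits on four states is false. Finally, we prove the entropy inequality when one input is entangled with an arbitrary quantum memory. As a consequence it extends to all tensor powers of the partial swap channel with a fixed environment state.

## 1. Introduction

A *state* is a density operator on a separable Hilbert space $\mathcal H$. Its entropy is $S(\rho)=-\operatorname{Tr}\rho\log\rho$ and its unitary orbit is $O(\rho)$. We write $\lambda(A)=(\lambda_1(A)\ge\lambda_2(A)\ge\cdots)$ for the eigenvalues of $A$, and put $\lambda_I(A)=\sum_{j\in I}\lambda_j(A)$ and $[m]=\{1,\dots,m\}$.

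Let $t\in[0,1]$ and $c=\sqrt{t(1-t)}$, and define
$$A\star_tB=tA+(1-t)B+ic\,[A,B].$$
If $W$ is the swap and $U_t=\sqrt t-i\sqrt{1-t}\,W$ is the partial swap, then $\rho\star_t\sigma=\operatorname{Tr}_2\,U_t(\rho\otimes\sigma)U_t^*$ for all states $\rho,\sigma$.

### Previous results

Audenaert, Datta and Ozols [1] proved in finite dimension that
$$\lambda(\rho\star_t\sigma)\prec t\lambda(\rho)+(1-t)\lambda(\sigma).\tag{1}$$
It follows that $f(\rho\star_t\sigma)\ge tf(\rho)+(1-t)f(\sigma)$ for every concave, unitarily invariant $f$. Carlen, Lieb and Loss [2] gave a short proof of (1) on any separable space and determined the cases of equality.

Ozols [3] introduced a three-input version of $\star_t$ and conjectured the corresponding inequality for $f$. He observed that it holds when the operation is a nesting of two binary ones.

Jeong, Lee and Jeong [4] extended (1) to side information that has been measured. For the bosonic beam splitter, inequalities for the quantum conditional entropy are due to Koenig [5] and to De Palma and Trevisan [6].

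To my knowledge, (1) is the strongest known general spectral bound for $\star_t$, Ozols' conjecture has remained open, and no inequality for $\star_t$ with an arbitrary unmeasured memory has been proved.

### New results

**Theorem A.** *For all states $\rho,\sigma$ on a separable Hilbert space and all $t\in[0,1]$,*
$$\{\rho'\star_t\sigma':\rho'\in O(\rho),\ \sigma'\in O(\sigma)\}=t\,O(\rho)+(1-t)\,O(\sigma).$$
*In particular, $\rho\star_t\sigma=tV_1\rho V_1^*+(1-t)V_2\sigma V_2^*$ for some unitaries $V_1,V_2$.*

Inequality (1) is Ky Fan's inequality for this sum. Every other eigenvalue inequality for sums now applies too, for example
$$\lambda_{j+k-1}(\rho\star_t\sigma)\le t\lambda_j(\rho)+(1-t)\lambda_k(\sigma),\qquad \lambda_j(\rho\star_t\sigma)\ge t\lambda_j(\rho).$$
These do not follow from (1). In finite dimension, the possible output spectra form exactly the Horn polytope of $t\lambda(\rho)$ and $(1-t)\lambda(\sigma)$. No stronger statement in terms of the input spectra is possible.

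We next recall Ozols' operation. Let $\sum_\pi z_\pi\pi$ be a unitary element of the group algebra $\mathbb C[S_3]$. Let $U=\sum_\pi z_\pi W_\pi$, where $W_\pi$ permutes the factors of $\mathcal H^{\otimes3}$, and put
$$\Phi(\rho_1,\rho_2,\rho_3)=\operatorname{Tr}_{2,3}\,U(\rho_1\otimes\rho_2\otimes\rho_3)U^*.$$
Exactly two permutations move factor $k$ to position 1. Call their coefficients $a_k$ and $b_k$. Ozols' independence condition, which we assume throughout, is
$$\operatorname{Re}(a_k\bar b_k)=0\qquad(k=1,2,3).\tag{2}$$
The weights $p_k=|a_k|^2+|b_k|^2$ sum to 1. They are the coefficients of the linear terms in his expansion of $\Phi$.

Every circuit of partial swaps on three systems satisfies (2), whatever its length, because its coefficients are real on even permutations and imaginary on odd ones.

**Theorem B.** *Let $\rho_1,\rho_2,\rho_3$ be states.*

*(i) On any separable Hilbert space,*
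$$\lambda\big(\Phi(\rho_1,\rho_2,\rho_3)\big)\prec\sum_kp_k\lambda(\rho_k).$$
*If all $p_k>0$, the two sides are equal if and only if there is one orthonormal sequence $(\phi_j)$ with $\rho_k=\sum_j\lambda_j(\rho_k)|\phi_j\rangle\langle\phi_j|$ for all $k$.*

*(ii) In finite dimension,*
$$\Phi\big(O(\rho_1)\times O(\rho_2)\times O(\rho_3)\big)=p_1O(\rho_1)+p_2O(\rho_2)+p_3O(\rho_3).$$

Either part gives **Ozols' conjecture**: $f(\Phi(\rho_1,\rho_2,\rho_3))\ge\sum_kp_kf(\rho_k)$ for every concave, unitarily invariant function $f$ of states on $\mathbb C^d$. Section 5 shows that circuits on four systems need not satisfy such an inequality for any choice of weights.

For the last result, all spaces are finite dimensional. Let $X_1,X_2$ be copies of a system $X$, let $E,F$ be memories, and put
$$\omega_{XEF}=\operatorname{Tr}_{X_2}\,U_t(\rho_{X_1E}\otimes\sigma_{X_2F})U_t^*.$$
As usual, $S(X|E)=S(XE)-S(E)$.

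**Theorem C.** *The inequality*
$$S(X|EF)_\omega\ge t\,S(X|E)_\rho+(1-t)\,S(X|F)_\sigma\tag{3}$$
*holds in each of the following cases:*

- *(a) $E$ is absent or classical, and $\sigma_{XF}$ is arbitrary;*
- *(b) $\rho_{XE}$ is pure, and $\sigma_{XF}$ is arbitrary;*
- *(c) the marginals $\rho_E$ and $\sigma_F$ are maximally mixed.*

**Corollary D.** *Fix a state $\rho$ on $\mathbb C^d$ and let $\mathcal N$ be the channel $\sigma\mapsto\rho\star_t\sigma$. For every $n$ and every state $\sigma$ on $(\mathbb C^d)^{\otimes n}$,*
$$S(\mathcal N^{\otimes n}(\sigma))\ge nt\,S(\rho)+(1-t)S(\sigma).$$
*Hence the classical capacity of $\mathcal N$ is at most $\log d-tS(\rho)$.*

The capacity bounds in [1] concern only the one-copy Holevo quantity. I do not prove (3) for two arbitrary quantum memories.

## 2. Proof of Theorem A

We switch on the commutator gradually and compensate by moving the inputs along their orbits. This is Moser's deformation method [7]; it was applied to singular values of matrix products in [8]. We may assume $0<t<1$ and $\dim\mathcal H\ge2$.

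**Case 1: $\|\rho\|\,\|\sigma\|<1$.** Let $\mathfrak h$ be the real Banach space of bounded self-adjoint operators. For $A,B\in\mathfrak h$, define operators on $\mathfrak h$ by
$$a=i[A,\cdot\,],\qquad b=i[B,\cdot\,].$$
If $A\ge0$, subtracting the scalar $\|A\|/2$ from $A$ shows that $\|a\|\le\|A\|$. Hence $\|a\|\|b\|\le q$ for some $q<1$, throughout a neighbourhood of fixed radius of $\mathcal O=O(\rho)\times O(\sigma)$.

On this neighbourhood, for $s\in[0,1]$, define
$$X=-\frac ct\,(1+s^2ba)^{-1}B,\qquad Y=\frac{sc}{1-t}\,aX,$$
and consider the differential equation
$$\dot A=aX,\qquad \dot B=bY.\tag{4}$$
By the Neumann series, its right side is bounded and Lipschitz, uniformly in $s$.

A solution that starts in $\mathcal O$ at time $s_0$ stays in $\mathcal O$. Indeed, the solution of $\dot V=-iX(s)V$ with $V(s_0)=1$ is unitary, and $VA(s_0)V^*$ solves the same linear equation $\dot A=i[A,X(s)]$ as $A$. The same argument applies to $B$. The local existence time is uniform on $\mathcal O$, so solutions extend forwards and backwards to all of $[0,1]$. The flow from $s=0$ to $s=1$ is therefore a bijection of $\mathcal O$.

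Along a solution, let $C_s=tA+(1-t)B+isc\,[A,B]$. Then
$$
\begin{aligned}
\dot C_s&=t\,aX+(1-t)\,bY+c\,aB+sc\,(abY-baX)\\
&=a\big(tX+sc\,bY+cB\big)+b\big((1-t)Y-sc\,aX\big).
\end{aligned}
$$
The second bracket vanishes by the definition of $Y$. Since $c^2=t(1-t)$, the first equals $t(1+s^2ba)X+cB=0$. Thus
$$A(1)\star_tB(1)=tA(0)+(1-t)B(0),$$
which proves both inclusions.

**Case 2: both states are pure.** Both sets in the theorem are unitarily invariant and consist of states of rank at most two. Such a state is determined up to unitary equivalence by $\lambda_1\lambda_2$. Put $x=\operatorname{Tr}\rho'\sigma'$, which takes every value in $[0,1]$. A $2\times2$ determinant gives
$$\lambda_1\lambda_2=c^2(1-x)^2\ \text{ for }\rho'\star_t\sigma',\qquad \lambda_1\lambda_2=c^2(1-x)\ \text{ for }t\rho'+(1-t)\sigma'.$$
Both expressions range over $[0,c^2]$. ∎

## 3. Proof of Theorem B(i)

The idea is to decompose each input into pure states, as many as possible of which are annihilated by a given test projection. This is in the spirit of shorted operators [9].

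Let $A\ge0$ be trace class. Let $V_m$ be the span of its first $m$ eigenvectors and let $\delta_m=\lambda_m(A)-\lambda_{m+1}(A)$, with $\lambda_{d+1}=0$ in dimension $d$. Writing $\Pi_V$ for the orthogonal projection onto $V$, we have
$$A=\sum_m\delta_m\Pi_{V_m},\qquad \lambda_I(A)=\sum_m\delta_m\,|I\cap[m]|.\tag{5}$$
For an orthogonal projection $P$, put
$$w_P(A)=\sum_m\delta_m\dim(PV_m).$$

**Lemma 1.** *There are unit vectors $\psi_\nu$ and numbers $\alpha_\nu>0$ such that*
$$A=\sum_\nu \alpha_\nu|\psi_\nu\rangle\langle\psi_\nu|,\qquad\sum_{\nu:\,P\psi_\nu\ne0}\alpha_\nu=w_P(A).$$
*If $P$ has rank $r$, then $w_P(A)\le\lambda_{[r]}(A)$.*

*Proof.* For each $m$ with $\delta_m>0$, extend an orthonormal basis of $V_m\cap\ker P$ to one of $V_m$, and give each basis vector the weight $\delta_m$. Exactly $\dim PV_m$ of these vectors lie outside $\ker P$. The last claim follows from (5) and $\dim PV_m\le\min(m,r)$. ∎

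Let $P^{(k)}$ denote $P$ acting on factor $k$. For $I\subseteq[3]$, put
$$Q_I=\prod_{k\in I}P^{(k)}\prod_{k\notin I}(1-P^{(k)}),\qquad p(I)=\sum_{k\in I}p_k.$$

**Lemma 2.** *If $\xi\in\operatorname{ran}Q_I$, then $\|P^{(1)}U\xi\|^2=p(I)\|\xi\|^2$. Consequently, if $P$ commutes with the states $\rho_1,\rho_2,\rho_3$, then*
$$\operatorname{Tr}P\,\Phi(\rho_1,\rho_2,\rho_3)=\sum_kp_k\operatorname{Tr}P\rho_k.\tag{6}$$

*Proof.* For $I=\emptyset$ we have $P^{(1)}U\xi=0$.

For $I=\{k\}$, only the two permutations that move factor $k$ to position 1 contribute to $P^{(1)}U\xi$. They have the form $W_\pi$ and $W_{23}W_\pi$, so
$$P^{(1)}U\xi=(a_k+b_kW_{23})W_\pi\xi.$$
By (2), $(a_k+b_kW_{23})^*(a_k+b_kW_{23})=p_k$, as required.

The cases $|I|=2,3$ follow by replacing $P$ with $1-P$ and using $\|U\xi\|=\|\xi\|$.

If $P$ commutes with the $\rho_k$, then $\rho_1\otimes\rho_2\otimes\rho_3$ commutes with every $Q_I$. The left side of (6) is then the expectation of $\sum_Ip(I)Q_I=\sum_kp_kP^{(k)}$ in this product state. ∎

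**Lemma 3.** *Let $\rho_k=|\psi_k\rangle\langle\psi_k|$ be pure states and let $J=\{k:P\psi_k\ne0\}$. Then*
$$\operatorname{Tr}P\,\Phi(\rho_1,\rho_2,\rho_3)\le p(J).$$
*If equality holds and all $p_k>0$, then every $\psi_k$ lies in $\operatorname{ran}P$ or in $\ker P$.*

*Proof.* Let $\Psi=\psi_1\otimes\psi_2\otimes\psi_3$ and $J_0=\{k:P\psi_k=\psi_k\}$. Then $Q_I\Psi\ne0$ exactly when $J_0\subseteq I\subseteq J$. Put $\Psi_m=\sum_{|I|=m}Q_I\Psi$.

The vector $\Psi_m$ lies in the eigenspace of $\sum_kP^{(k)}$ with eigenvalue $m$. This operator commutes with $U$ and with $P^{(1)}$, so
$$\operatorname{Tr}P\,\Phi(\rho_1,\rho_2,\rho_3)=\|P^{(1)}U\Psi\|^2=\sum_m\|P^{(1)}U\Psi_m\|^2.$$
It suffices to show that
$$\|P^{(1)}U\Psi_m\|^2\le p(J)\|\Psi_m\|^2\qquad(0\le m\le|J|).\tag{7}$$

If $|J|=3$, this holds because $p(J)=1$. If $m=0$ or $m=|J|$, only one subset $I$ contributes to $\Psi_m$, and Lemma 2 applies. The remaining case is $J=\{j,k\}$ and $m=1$. There Lemma 2 and the Cauchy–Schwarz inequality give
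$$\|P^{(1)}U\Psi_1\|\le\sqrt{p_j}\,\|Q_{\{j\}}\Psi\|+\sqrt{p_k}\,\|Q_{\{k\}}\Psi\|\le\sqrt{p_j+p_k}\;\|\Psi_1\|.$$

Equality in the lemma forces equality in (7) for $m=|J_0|$. For this $m$ we have $\Psi_m=Q_{J_0}\Psi\neq0$, so Lemma 2 gives $p(J_0)=p(J)$. If all $p_k>0$, then $J_0=J$. ∎

*Proof of Theorem B(i).* Put $\tau=\Phi(\rho_1,\rho_2,\rho_3)$. Decompose each $\rho_k$ by Lemma 1 and apply Lemma 3 to every triple of pure components. The map $\Phi$ is trilinear and trace-norm continuous, and the weights in each decomposition sum to 1. Therefore
$$\operatorname{Tr}P\tau\le\sum_kp_k\,w_P(\rho_k)\qquad\text{for every orthogonal projection }P.\tag{8}$$

Let $\phi_1,\phi_2,\dots$ be orthonormal eigenvectors of $\tau$ for $\lambda_1(\tau),\lambda_2(\tau),\dots$, and let $P_r$ project onto the first $r$ of them. Then (8) and Lemma 1 give
$$\lambda_{[r]}(\tau)\le\sum_kp_k\lambda_{[r]}(\rho_k).$$
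The traces agree, so this is the claimed majorization.

Suppose that equality holds for every $r$ and that all $p_k>0$. By Lemma 3, every vector in the decomposition of $\rho_k$ associated with $P_r$ lies in $\operatorname{ran}P_r$ or in $\ker P_r$. Hence $P_r$ commutes with $\rho_k$, and
$$\operatorname{Tr}P_r\rho_k=w_{P_r}(\rho_k)=\lambda_{[r]}(\rho_k).$$
Taking differences in $r$ gives $\rho_k\phi_r=\lambda_r(\rho_k)\phi_r$. These eigenvalues exhaust the trace, so $\rho_k$ has the stated form.

Conversely, suppose the inputs have the stated form. Apply (6) to the projection onto $\phi_1,\dots,\phi_r$. Ky Fan's maximum principle then gives $\lambda_{[r]}(\tau)\ge\sum_kp_k\lambda_{[r]}(\rho_k)$, so equality holds. ∎

## 4. Proof of Theorem B(ii)

Let $\mathcal H=\mathbb C^d$ with $d\ge2$.

### Every output is a convex combination of conjugates

Let $I_1,I_2,I_3,K\subset[d]$ have a common size $r$ with $0<r<d$. Call $(I_1,I_2,I_3;K)$ a *Horn tuple* if, for all complete flags $V^1_\bullet,V^2_\bullet,V^3_\bullet,V_\bullet$, there is an $r$-dimensional subspace $L$ with
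$$\dim(L\cap V_m)\ge|K\cap[m]|,\qquad\dim\big(L\cap(V_m^k)^\perp\big)\ge|I_k\setminus[m]|\tag{9}$$
for all $m$ and $k$. Equivalently, the product of the corresponding Schubert classes is nonzero.

**Klyachko's theorem** ([10]; see also [11]). *Let $C,A_1,A_2,A_3$ be Hermitian $d\times d$ matrices with $\operatorname{Tr}C=\sum_k\operatorname{Tr}A_k$. If $\lambda_K(C)\le\sum_k\lambda_{I_k}(A_k)$ for every Horn tuple, then $C\in O(A_1)+O(A_2)+O(A_3)$.*

Testing against such a subspace $L$ is the classical way to obtain Horn inequalities [11]. Zhou [12] has recently used it to strengthen other majorization inequalities. The new input here is (8).

Fix a Horn tuple. Take $V^k_\bullet$ and $V_\bullet$ to be the eigenvector flags of $\rho_k$ and of $\tau=\Phi(\rho_1,\rho_2,\rho_3)$. Choose $L$ as in (9) and let $P=\Pi_L$.

Since $\operatorname{Tr}P\Pi_{V_m}\ge\dim(L\cap V_m)$, formula (5) gives $\operatorname{Tr}P\tau\ge\lambda_K(\tau)$. Also
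$$\dim PV^k_m=r-\dim\big(L\cap(V^k_m)^\perp\big)\le|I_k\cap[m]|,$$
so (5) gives $w_P(\rho_k)\le\lambda_{I_k}(\rho_k)$. By (8),
$$\lambda_K(\tau)\le\sum_kp_k\lambda_{I_k}(\rho_k).$$
Klyachko's theorem now yields $\tau\in\sum_kp_kO(\rho_k)$.

### Every convex combination of conjugates is an output

Given arbitrary states $\rho_k$, put $\eta=\sum_kp_k\rho_k$. We must find $x_k\in O(\rho_k)$ with $\Phi(x_1,x_2,x_3)=\eta$. The proof uses the idea of cobordism invariance of symplectic reduction [13]. It needs only that $\Phi$ is smooth, commutes with simultaneous unitary conjugation, and satisfies (6).

**Step 1: reduction to generic data.** The unitary group is compact, so the desired conclusion passes to limits. Replacing $\Phi$ by $(1-\varepsilon)\Phi+\frac\varepsilon3\sum_k\rho_k$, and the weights accordingly, we may assume that all $p_k>0$. We may also assume that
$$\lambda_K(\eta)-\sum_kp_k\lambda_{I_k}(\rho_k)\ne0\tag{10}$$
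for all index sets of a common size $r$ with $0<r<d$.

To justify (10), consider the dense open set of triples of invertible states for which $\rho_1,\rho_2,\rho_3,\eta$ have simple spectra and no projection other than $0,1$ commutes with all the $\rho_k$. On this set the left side of (10) is smooth. Its gradient in $\rho_k$ is the traceless matrix
$$p_k\big(\Pi_K(\eta)-\Pi_{I_k}(\rho_k)\big),$$
where $\Pi_I(A)$ is the spectral projection for the eigenvalues indexed by $I$. If all three gradients vanished, $\Pi_K(\eta)$ would commute with all the $\rho_k$. So each of the finitely many functions in (10) has a nowhere dense zero set.

**Step 2: a homotopy whose zeros have trivial stabilizer.** The group $G=PU(d)$ acts on the compact connected manifold
$$N=O(\eta)\times O(\rho_1)\times O(\rho_2)\times O(\rho_3).$$
Identify $\mathfrak g^*$ with the traceless Hermitian matrices, and define equivariant maps $\mu_s:N\to\mathfrak g^*$ by
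$$\mu_s(x)=(1-s)\sum_{k=1}^3p_kx_k+s\,\Phi(x_1,x_2,x_3)-x_0,\qquad 0\le s\le1.$$
By equivariance, it suffices to find a zero of $\mu_1$.

Let $\Omega$ be the sum of the Kirillov–Kostant–Souriau forms of the four orbits, with coefficients $-1,p_1,p_2,p_3$. It is symplectic, and $\mu_0$ is its moment map.

Suppose a non-scalar unitary fixes $x$. Then one of its spectral projections $P\ne0,1$ commutes with all the $x_k$. By (6) and (10),
$$\operatorname{Tr}P\mu_s(x)=\sum_{k=1}^3p_k\operatorname{Tr}Px_k-\operatorname{Tr}Px_0\ne0.$$
Thus all zeros of all the $\mu_s$ lie in the open set $N^*$ on which $G$ acts freely.

Put $M=N^*/G$. The family $(\mu_s)$ defines a section of the vector bundle $N^*\times_G\mathfrak g^*$, pulled back to $M\times[0,1]$, and this section has compact zero set. Both $M$ and the bundle are orientable, because $N$ is oriented and $G$ is connected.

At $s=0$ the section is transverse to zero, because a moment map is a submersion wherever the action is free. Its zero set there is the symplectic quotient $Z=\mu_0^{-1}(0)/G$. This is a compact symplectic manifold, say of dimension $2\ell$. It contains the class of $(\eta,\rho_1,\rho_2,\rho_3)$. It is connected by Kirwan's theorem that, for a compact connected group acting on a compact connected symplectic manifold, the zero set of the moment map is connected [14].

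**Step 3: Stokes' theorem.** Suppose $\mu_1$ has no zero. Make the section transverse by a perturbation with compact support in $M\times(0,1)$. Its zero set is then a compact oriented manifold $Y$ with $\partial Y=Z\times\{0\}$.

Choose a connection form $\theta$ on $N^*\to M$, and use the sign convention $\iota_\xi\Omega=d\langle\mu_0,\xi\rangle$. The closed form $\Omega+d\langle\mu_0,\theta\rangle$ is invariant, and Cartan's formula shows that it is horizontal. So it descends to a closed form $\widetilde\Omega$ on $M$, whose restriction to $Z$ is the reduced symplectic form. Hence
$$0=\int_Yd\big(\widetilde\Omega^{\,\ell}\big)=\pm\int_Z\widetilde\Omega^{\,\ell}\ne0.$$
(For $\ell=0$, this says that a single point is not the boundary of a compact one-manifold.) The contradiction proves the second inclusion. ∎

## 5. Four inputs

**Proposition 4.** *There is a circuit of five partial swaps on four qubits for which no probability vector $(w_k)$ makes the inequality $S(\text{first output})\ge\sum_kw_kS(\rho_k)$ valid for all product inputs.*

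*Proof.* Put $u=(1+i)/2$ and $v=(1-i)/2$, so that $u+v=1$, $u^2+v^2=0$ and $uv=\frac12$. The gate $G_{jk}=u+vW_{jk}$ equals $U_{1/2}$ up to a phase. Take the circuit $G_{12}G_{13}G_{24}G_{12}G_{34}$, applied from right to left.

Let $\rho_k=\frac12\operatorname{diag}(1+z_k,1-z_k)$. By unitary covariance, the first output has the same form, with a parameter $g(z)$ that is odd in $z$. Since $g$ is also affine in each variable,
$$g(z)=\sum_k\kappa_kz_k+\sum_k\gamma_k\prod_{j\ne k}z_j.$$
The circuit commutes with $\rho^{\otimes4}$. Hence $g(x,x,x,x)=x$ and $\sum_k\gamma_k=0$.

If the entropy inequality held, it would be an equality at $z=(x,x,x,x)$. Differentiating there in $z_k$ gives $\kappa_k-\gamma_kx^2=w_k$ for all $0<x<1$. So every $\gamma_k$ would vanish, and $g$ would be linear.

On input $|0000\rangle$ we have $g=1$. On the inputs $|1000\rangle$ and $|0010\rangle$, the final amplitudes of $|1000\rangle$ are $u(u^2+v^2)=0$ and $v(u^2+v^2)=0$, so again $g=1$. Linearity would then give $g=1$ on input $|1010\rangle$. But the first four gates map this input to
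$$\tfrac12\big(i|1010\rangle-i|0101\rangle+|1100\rangle+|0011\rangle\big).$$
Its marginal on qubits 1 and 2 is maximally mixed and is unchanged by the last gate. So $g=0$, a contradiction. ∎

## 6. Quantum side information

We first extend (1) to matrices that need not be states, or even contractions.

**Lemma 5.** *Let $A,B\ge0$ be matrices with $\|A^{1/2}B^{1/2}\|\le1$. Then $A\star_tB\ge0$ and*
$$\lambda(A\star_tB)\prec t\lambda(A)+(1-t)\lambda(B).$$
*In particular, $\det(A\star_tB)\ge(\det A)^t(\det B)^{1-t}$.*

*Proof.* For every vector $v$,
$$c\,|\langle v,[A,B]v\rangle|\le2c\,|\langle Av,Bv\rangle|\le2c\,\|A^{1/2}v\|\,\|B^{1/2}v\|\le\langle v,(tA+(1-t)B)v\rangle.$$
This proves positivity.

The hypothesis is preserved when $A$ and $B$ are replaced by smaller positive semidefinite matrices, because
$$\|A^{1/2}B^{1/2}\|^2=\|A^{1/2}BA^{1/2}\|=\|B^{1/2}AB^{1/2}\|.$$

Let $P$ be a projection of rank $r$. By Lemma 1, $A=A_0+A_1$ with $A_0,A_1\ge0$, $PA_0=A_0P=0$ and $\operatorname{Tr}A_1\le\lambda_{[r]}(A)$. Split $B=B_0+B_1$ in the same way. Terms containing $A_0$ or $B_0$ do not contribute to $\operatorname{Tr}P(A\star_tB)$, and $A_1\star_tB_1\ge0$. Hence
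$$\operatorname{Tr}P(A\star_tB)=\operatorname{Tr}P(A_1\star_tB_1)\le\operatorname{Tr}(A_1\star_tB_1)\le t\lambda_{[r]}(A)+(1-t)\lambda_{[r]}(B).$$
Maximizing over $P$ proves the majorization. The determinant bound follows from the Schur concavity of the product and the arithmetic–geometric mean inequality. ∎

*Proof of Theorem C.* On $XEF$, put
$$R=\rho_{XE}\otimes1_F,\qquad\Sigma=\sigma_{XF}\otimes1_E,\qquad A=\rho_{XE}\otimes\sigma_F,\qquad B=\sigma_{XF}\otimes\rho_E.$$
Let $\Gamma=\rho_{X_1E}\otimes\sigma_{X_2F}$. The identity $\operatorname{Tr}_2((x\otimes y)W)=xy$ gives
$$\begin{pmatrix}A&R\Sigma\\ \Sigma R&B\end{pmatrix}=\operatorname{Tr}_{X_2}\begin{pmatrix}\Gamma&\Gamma W\\ W\Gamma&W\Gamma W\end{pmatrix}\ge0\tag{11}$$
and
$$\omega=tA+(1-t)B+ic\,[R,\Sigma].$$
The states $\omega,A,B$ all have the marginal $\rho_E\otimes\sigma_F$. So (3) is equivalent to
$$S(\omega)\ge tS(A)+(1-t)S(B).\tag{12}$$

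**(a)** The case of classical $E$ follows by averaging from the case in which $E$ is absent. By continuity we may also take $\rho$ invertible. Then $\Sigma=B$, $0<R\le1$, and $R$ commutes with $A$. Testing (11) on the vectors $(v,-Rv)$ gives $RBR\le A$.

For $y>0$, put
$$K=R(A+y)^{-1},\qquad D=K^{1/2}(B+y)K^{1/2}.$$
The matrix $K$ is positive definite and commutes with $R$ and $A$. Therefore
$$K^{1/2}(\omega+y)K^{1/2}=R\star_tD$$
and
$$R^{1/2}DR^{1/2}=(A+y)^{-1/2}(RBR+yR^2)(A+y)^{-1/2}\le1.$$
Apply Lemma 5 to $R$ and $D$, and cancel $\det K$. This gives
$$\det(\omega+y)\ge\det(A+y)^t\,\det(B+y)^{1-t}\qquad(y>0).$$
Every state $\tau$ satisfies
$$S(\tau)=\int_0^\infty\big[\log\det(1+\tau/y)-\log(1+1/y)\big]\,dy,$$
as one checks by integrating over $[0,L]$ and letting $L\to\infty$. Inequality (12) follows.

**(b)** Purify $\sigma_{XF}$ by a system $F'$. The global state is then pure, so $S(\omega)=S(\omega')$, where $\omega'$ is the output marginal on $X_2F'$:
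$$\omega'=(1-t)\,\rho_X\otimes\sigma_{F'}+t\,\sigma_{XF'}-ic\,[\rho_X\otimes1,\sigma_{XF'}].$$
Entrywise complex conjugation reverses the sign of the last term and preserves all entropies. So part (a) applies, with $1-t$ in place of $t$:
$$S(\omega')\ge(1-t)\big(S(\rho_X)+S(\sigma_{F'})\big)+tS(\sigma_{XF'}).$$
By purity, $S(\rho_X)+S(\sigma_{F'})=S(B)$ and $S(\sigma_{XF'})=S(\sigma_F)=S(A)$. This is (12).

**(c)** Let $m=\dim E\cdot\dim F$, $\hat A=mA$ and $\hat B=mB$. Then $mR\Sigma=\hat A\hat B$, so $m\omega=\hat A\star_t\hat B$. Testing (11) on the vectors $(v,-\hat Av)$ gives $\hat A\hat B\hat A\le\hat A$, and hence $\hat A^{1/2}\hat B\hat A^{1/2}\le1$. Lemma 5 yields
$$\lambda(\omega)\prec t\lambda(A)+(1-t)\lambda(B),$$
which implies (12). ∎

*Proof of Corollary D.* Call the inputs $X_j$ and the outputs $Y_j$. The chain rule, data processing on the conditioning systems, and Theorem C(a) with $F=X_{<j}$ give
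$$S(Y_1\cdots Y_n)=\sum_jS(Y_j|Y_{<j})\ge\sum_jS(Y_j|X_{<j})\ge\sum_j\big[tS(\rho)+(1-t)S(X_j|X_{<j})\big].$$
The last sum equals $ntS(\rho)+(1-t)S(\sigma)$.

In particular, every output of $\mathcal N^{\otimes n}$ has entropy between $ntS(\rho)$ and $n\log d$. The Holevo quantity of $\mathcal N^{\otimes n}$ is therefore at most $n(\log d-tS(\rho))$. The capacity bound follows from the Holevo–Schumacher–Westmoreland theorem, which identifies the classical capacity with the regularized Holevo quantity. ∎

For $d=2$ and pure $\rho$, the channel $\mathcal N$ is amplitude damping up to a unitary. In that special case the capacity was recently determined exactly, also with log-determinants [15].

## References

1. K. Audenaert, N. Datta, M. Ozols, *Entropy power inequalities for qudits*, J. Math. Phys. 57 (2016), 052202.
2. E. A. Carlen, E. H. Lieb, M. Loss, *On a quantum entropy power inequality of Audenaert, Datta, and Ozols*, J. Math. Phys. 57 (2016), 062203.
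3. M. Ozols, *How to combine three quantum states*, arXiv:1508.00860.
4. K. Jeong, S. Lee, H. Jeong, *Conditional quantum entropy power inequality for d-level quantum systems*, arXiv:1706.08742.
5. R. Koenig, *The conditional entropy power inequality for Gaussian quantum states*, J. Math. Phys. 56 (2015), 022201.
6. G. De Palma, D. Trevisan, *The conditional entropy power inequality for bosonic quantum systems*, Commun. Math. Phys. 360 (2018), 639–662.
7. J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
8. A. Alekseev, E. Meinrenken, C. Woodward, *Linearization of Poisson actions and singular values of matrix products*, Ann. Inst. Fourier 51 (2001), 1691–1717.
9. W. N. Anderson, G. E. Trapp, *Shorted operators II*, SIAM J. Appl. Math. 28 (1975), 60–71.
10. A. A. Klyachko, *Stable bundles, representation theory and Hermitian operators*, Selecta Math. 4 (1998), 419–445.
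11. W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. Amer. Math. Soc. 37 (2000), 209–249.
12. J. Zhou, *From majorization to Horn and unitary-orbit inequalities*, arXiv:2609.05854.
13. V. Guillemin, V. Ginzburg, Y. Karshon, *Moment Maps, Cobordisms, and Hamiltonian Group Actions*, Amer. Math. Soc., 2002.
14. F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton Univ. Press, 1984; and *Convexity properties of the moment mapping, III*, Invent. Math. 77 (1984), 547–552.
15. Tang, Zhu, Bai, Wang, *Classical capacity and entanglement cost of the amplitude damping channel*, arXiv:2609.28592.
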